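\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\End}{End}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[On generators and involutions of finite $2$-groups]{On the number of generators and the number of involutions of a finite $2$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $2$-groups; number of generators; involutions; $d$-maximal groups}

\begin{abstract}
We prove that the index of the Frattini subgroup of a finite $2$-group $G$ is at most the product of the numbers of solutions of $x^2=1$ in $G$ and in $G'$.
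In particular, if all involutions of $G$ are central, then $G$ needs at most twice as many generators as its centre.
This answers a question of Berkovich in the Kourovka Notebook.
Both bounds are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group.
We write $d(G)$ for the \emph{minimum number of generators\/} of $G$, and $\Omega_i(G)$ for the subgroup generated by the elements of order at most $p^i$.
By Burnside's basis theorem, we have
\[
|G:\Phi(G)|=p^{d(G)}.
\]
If $G$ is abelian, then this index is also the number of solutions of the equation $x^p=1$ in $G$.

For odd primes, the elements of order $p$ still control the number of generators when $G$ is not abelian.
Thompson proved that if $p$ is odd and $\Omega_1(G)\le Z(G)$, then $d(G)\le d(Z(G))$; see \cite[III.12.2]{Hup}.
In 1973, Laffey \cite{Laf} showed more generally that
\[
|G:\Phi(G)|\le |\Omega_1(G)|
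\]
for every finite $p$-group of odd order.
The quaternion group $Q_8$ shows that both results fail for $p=2$.
The usual remedy is to take the elements of order $4$ into account, and Thompson's bound does hold for $2$-groups with $\Omega_2(G)\le Z(G)$; see Mann \cite{Man}.

It is much less clear what can be deduced from the involutions alone.
In the Kourovka Notebook \cite[Problem 16.14]{KN}, Berkovich asks whether
\begin{equation}
\label{question}
d(G)\le 2\,d(Z(G))
\end{equation}
for every finite $2$-group with $\Omega_1(G)\le Z(G)$.
This is true if $d(Z(G))=1$, when $G$ is cyclic or generalised quaternion, and if $d(Z(G))=2$, by the four-generator theorem of MacWilliams \cite{Mac}.
It is also true if $\Phi(G)$ is elementary abelian.
In that case squaring is given by a system of quadratic forms over $\F_2$, and the theorems of Chevalley and Warning apply.
In general, the best estimate of which we are aware is $d(G)\le 3\,d(Z(G))$, usually credited to MacWilliams.

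In this paper we prove \eqref{question}, as a consequence of a counterpart of Laffey's theorem that is valid for \emph{all\/} finite $2$-groups.
For a subset $X$ of a finite group, let
\[
\omega(X)=|\{x\in X \mid x^2=1\}|.
\]

\begin{main}
Let $G$ be a finite $2$-group.
Then
\[
|G:\Phi(G)|\le \omega(G)\,\omega(G').
\]
In particular, if $\Omega_1(G)\le Z(G)$ then
\[
d(G)\le d(Z(G))+d(Z(G)\cap G')\le 2\,d(Z(G)).
\]
\end{main}

Thus $|G:\Phi(G)|\le |\Omega_1(G)|^2$ for every finite $2$-group.
The bounds cannot be improved: the direct product of $a$ copies of $Q_8$ and $b$ copies of $C_2$ has $d(G)=2a+b$, $\omega(G)=2^{a+b}$ and $\omega(G')=2^a$.

Following Thompson and Laffey, we reduce the problem to \emph{$d$-maximal\/} groups, that is, to groups all of whose proper subgroups need fewer generators.
For odd $p$, a $d$-maximal $p$-group has class at most $2$, and this essentially finishes the proof.
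For $p=2$, Minh \cite{Min} found a $d$-maximal group of class $3$; see \cite{GK,LSS} for more on these groups.
So we have to solve the equation $x^2=1$ without any information about the class.
Roughly speaking, a solution modulo the third term of the lower $2$-central series can be lifted to $G$ as long as a certain linear map, which depends on the solution, is surjective.
If $w=d(\Phi(G))$, we then need $w$ quadratic forms to vanish and a determinant of degree at most $w$ not to vanish, and this gives a condition of degree at most $3w$.
The main point of the proof is that, because $x$ commutes with $x^2$, both requirements follow from the non-vanishing of a \emph{single\/} determinant, of degree at most $2w$.

Section 2 contains the necessary facts about squares and commutators, and about $d$-maximal $2$-groups.
In Section 3, we carry out the lifting and introduce the determinant.
In Section 4, we deduce the Main Theorem.
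There we also prove that a $d$-maximal $2$-group with central involutions has class at most $2$, just as for odd primes.
As a consequence, a group with central involutions can only attain equality in \eqref{question} if it contains a subgroup of class at most $2$ and exponent at most $4$ with the same involutions and the same number of generators.

\section{Squares and commutators in $d$-maximal $2$-groups}

Throughout the paper, $G$ is a finite $2$-group.
For a subgroup $X$ of $G$, we write $X^2$ for the subgroup generated by the squares of the elements of $X$, so that $X^2=\Phi(X)$.
With the conventions $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$, we have the identities
\begin{equation}
\label{square of product}
(xy)^2=x^2y^2[y,x]^y
\end{equation}
and
\begin{equation}
\label{commutator of square}
[x^2,y]=[x,y]\,[x,y,x]\,[x,y].
\end{equation}

The \emph{lower $2$-central series\/} of $G$ is defined by $P_1=G$ and $P_{n+1}=P_n^2[P_n,G]$.
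Hence $P_2=\Phi(G)$, and $P_n=1$ for large $n$.
We use without further mention that
\[
[P_m,P_n]\le P_{m+n}
\]
for all $m,n\ge 1$; see \cite[VIII.1.5]{HB}.
The sections
\[
W_n=P_n/P_{n+1}
\]
are central and elementary abelian, and we regard them as vector spaces over $\F_2$.
We put $V=W_1$, so that the elements of $V$ are the cosets of $\Phi(G)$, and $\dim V=d(G)$.
Linear maps are written on the left.

Commutation induces bilinear maps $W_n\times V\to W_{n+1}$.
Thus every $v=xP_2\in V$ defines a linear map
\[
\begin{matrix}
\alpha_{n,v} & \colon & W_n & \longrightarrow & W_{n+1}
\\[5pt]
& & cP_{n+1} & \longmapsto & [c,x]P_{n+2},
\end{matrix}
\]
which depends linearly on $v$.
For $u,v\in V$, we write $b(u,v)=\alpha_{1,v}(u)$.
The bilinear map $b\colon V\times V\to W_2$ is alternating, and so also symmetric.
Our first lemma describes the maps induced by squaring.

\begin{lem}
\label{calculus}
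The following hold:
\begin{enumerate}
\item
For every $n\ge 2$, squaring induces a linear map $\pi_n\colon W_n\to W_{n+1}$, and
\begin{equation}
\label{pi commutes with alpha}
\alpha_{n+1,v}\,\pi_n=\pi_{n+1}\,\alpha_{n,v},
\quad
\text{for all $v\in V$.}
\end{equation}
\item
Squaring induces a map $q\colon V\to W_2$, and
\[
q(u+v)=q(u)+q(v)+b(u,v),
\quad
\text{for all $u,v\in V$.}
\]
\item
For all $u,v\in V$, we have
\begin{equation}
\label{cubic relation}
\alpha_{2,v}(q(u))=\pi_2(b(u,v))+\alpha_{2,u}(b(u,v)).
\end{equation}
In particular,
\begin{equation}
\label{x commutes with square}
\alpha_{2,v}(q(v))=0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i)
Since $n\ge 2$, we have $[P_n,P_n]\le P_{2n}\le P_{n+2}$.
By \eqref{square of product}, squaring defines a homomorphism from $P_n$ to $W_{n+1}$, whose kernel contains $P_{n+1}$.
This gives $\pi_n$.
Now if $c\in P_n$ and $x\in G$, then $[c,x,c]\in P_{2n+1}\le P_{n+3}$.
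Hence \eqref{commutator of square} yields
\[
[c^2,x]\equiv [c,x]^2 \pmod{P_{n+3}},
\]
which is \eqref{pi commutes with alpha}.

(ii)
By \eqref{square of product}, we have $(xy)^2\equiv x^2y^2[y,x] \pmod{P_3}$ for all $x,y\in G$.
By taking $y\in P_2$ we see that $q$ is well defined, and then the same congruence gives the formula for $q(u+v)$.

(iii)
Let $u=xP_2$ and $v=yP_2$.
The element $[x,y,x]$ lies in $P_3$, so it is central modulo $P_4$.
By \eqref{commutator of square},
\[
[x^2,y]\equiv [x,y]^2\,[x,y,x] \pmod{P_4},
\]
which is \eqref{cubic relation}.
For \eqref{x commutes with square}, take $u=v$.
\end{proof}

If $e_1,\ldots,e_d$ is a basis of $V$, it follows from (ii) that
\begin{equation}
\label{q in coordinates}
q\Big(\sum_{i} t_ie_i\Big)=\sum_{i} t_i^2\,q(e_i)+\sum_{i<j} t_it_j\,b(e_i,e_j)
\end{equation}
for all $t_1,\ldots,t_d\in\F_2$.
Thus the coordinates of $q(v)$ are quadratic forms in the coordinates of $v$.

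We will be concerned with groups in which $P_3=P_2^2$.
This condition propagates along the whole series.

\begin{lem}
\label{pi onto}
If $P_3=P_2^2$, then $\pi_n$ is surjective for every $n\ge 2$.
\end{lem}

\begin{proof}
For $n=2$ this follows from the hypothesis.
Suppose that $\pi_n$ is surjective.
By \eqref{pi commutes with alpha}, for every $v\in V$ we have
\[
\alpha_{n+1,v}(W_{n+1})=\alpha_{n+1,v}\pi_n(W_n)=\pi_{n+1}\alpha_{n,v}(W_n)\subseteq \pi_{n+1}(W_{n+1}).
\]
By the definition of $P_{n+2}$, the space $W_{n+2}$ is spanned by the images of $\pi_{n+1}$ and of the maps $\alpha_{n+1,v}$.
Hence $\pi_{n+1}$ is surjective.
\end{proof}

\begin{dfn}
We say that $G$ is \emph{$d$-maximal\/} if $d(H)<d(G)$ for every proper subgroup $H$ of $G$.
\end{dfn}

\begin{rmk}
\label{existence}
Every $G$ has a $d$-maximal subgroup $H$ with $d(H)\ge d(G)$: take $H$ minimal subject to this inequality.
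Also, if $G$ is $d$-maximal and $M$ is a normal subgroup of $G$ contained in $\Phi(G)$, then $G/M$ is $d$-maximal, since $d(G/M)=d(G)$.
\end{rmk}

The next proposition is what remains for $p=2$ of the argument of Thompson and Laffey \cite{Laf}; compare also \cite{GK,Min}.
We claim no novelty for it, and we include the short proof for completeness.

\begin{pro}
\label{d-maximal}
If $G$ is $d$-maximal, then $P_2=G'$ and $P_3=P_2^2$.
\end{pro}

\begin{proof}
Let $K/G'=\Omega_1(G/G')$.
Then
\[
d(K)\ge d(K/G')=d(G/G')=d(G),
\]
and so $K=G$.
Thus $G/G'$ is elementary abelian, that is, $P_2=G'$.

Now suppose that $P_2^2<P_3$, and choose $M\trianglelefteq G$ with $P_2^2\le M<P_3$ and $|P_3:M|=2$.
By Remark~\ref{existence}, we may replace $G$ with $G/M$.
Then $P_2$ is elementary abelian, and $P_3=[P_2,G]$ is a central subgroup of order $2$.
Put
\[
C=C_G(P_2)
\qquad
\text{and}
\qquad
Z=P_2\cap Z(G),
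\]
so that $Z\le P_2\le C<G$.
Commutation induces a non-degenerate bilinear pairing $P_2/Z\times G/C\to P_3$, and consequently $|P_2:Z|=|G:C|$.

Let $c\in C$ and $g\in G$.
The commutator $[c,g]$ lies in $P_2$, so it commutes with $c$ and has order at most $2$.
By \eqref{commutator of square}, we get $[c^2,g]=1$.
Hence $\Phi(C)=C^2\le Z$, and
\[
|C:\Phi(C)|\ge |C:P_2|\,|P_2:Z|=|C:P_2|\,|G:C|=|G:\Phi(G)|.
\]
This is impossible, since $C$ is a proper subgroup of the $d$-maximal group $G$.
\end{proof}

\section{Finding involutions in the cosets of the Frattini subgroup}
\label{sec:involutions}

In this section we assume that
\[
P_3=P_2^2,
\]
and we put $d=\dim V$ and $w=\dim W_2$.
Our goal is a lower bound for $\omega(G)$.
We first single out some cosets of $\Phi(G)$ in which the solutions of $x^2=1$ can be counted exactly, and then we show that there are enough of these cosets.

Let $x\in G$ and $c\in P_n$, where $n\ge 2$.
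Since $[c,x]\in P_{n+1}$ is central modulo $P_{n+2}$, it follows from \eqref{square of product} that
\begin{equation}
\label{variation of square}
(xc)^2\equiv x^2\,c^2[c,x] \pmod{P_{n+2}}.
\end{equation}
In particular, $(xc)^2\equiv x^2 \pmod{P_{n+1}}$.
If $v=xP_2$, then the image of $c^2[c,x]$ in $W_{n+1}$ is the value at $cP_{n+1}$ of the linear map
\[
\tau_{n,v}=\pi_n+\alpha_{n,v}\colon W_n\longrightarrow W_{n+1}.
\]

\begin{dfn}
We say that $v\in V$ is \emph{regular\/} if $q(v)=0$ and $\tau_{2,v}$ is surjective.
\end{dfn}

Note that $0$ is regular, by Lemma~\ref{pi onto}.
Although the definition only involves $G/P_4$, it gives information about all the sections of the series.

\begin{lem}
\label{tau onto}
If $v$ is regular, then $\tau_{n,v}$ is surjective for every $n\ge 2$.
\end{lem}

\begin{proof}
By \eqref{pi commutes with alpha}, we have
\[
\tau_{n+1,v}\,\pi_n=\pi_{n+1}\,\tau_{n,v}.
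\]
If $\tau_{n,v}$ is surjective, then so is the right-hand side, by Lemma~\ref{pi onto}, and hence so is $\tau_{n+1,v}$.
The result follows by induction on $n$.
\end{proof}

We can now lift solutions, as in the proof of Hensel's lemma.

\begin{pro}
\label{lifting}
Let $v$ be regular.
Then:
\begin{enumerate}
\item
If $n\ge 2$, $x\in v$ and $x^2\in P_{n+1}$, then $\omega(xP_n)=|W_n|$.
\item
The coset $v$ satisfies $\omega(v)=2^w$.
\end{enumerate}
\end{pro}

\begin{proof}
(i)
We use reverse induction on $n$.
If $P_n=1$ then $x^2=1$, and both sides are equal to $1$.

In general, the coset $xP_n$ is the disjoint union of the cosets $xcP_{n+1}$, as $cP_{n+1}$ runs over $W_n$.
All elements of $xcP_{n+1}$ have the same square modulo $P_{n+2}$.
Hence $\omega(xcP_{n+1})=0$ unless $(xc)^2\in P_{n+2}$, and in that case $\omega(xcP_{n+1})=|W_{n+1}|$ by induction, since $xc\in v$.
By \eqref{variation of square}, the condition $(xc)^2\in P_{n+2}$ is equivalent to the equation
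\[
\tau_{n,v}(cP_{n+1})=x^2P_{n+2}
\]
in $W_{n+1}$.
By Lemma~\ref{tau onto}, this equation has exactly $|W_n|/|W_{n+1}|$ solutions in $W_n$.
Thus $\omega(xP_n)=|W_n|$.

(ii)
Since $q(v)=0$, every $x\in v$ satisfies $x^2\in P_3$.
So we can apply (i) with $n=2$.
\end{proof}

By taking $v=0$, we get
\begin{equation}
\label{omega of Frattini}
\omega(\Phi(G))=2^w.
\end{equation}
This is of the same kind as the known formula for the number of solutions of $x^p=1$ in a powerful $p$-group; see \cite{Fer}.

We next give a sufficient condition for regularity.
Since $\pi_2$ is surjective, we can fix a linear map $\sigma\colon W_3\to W_2$ such that $\pi_2\sigma$ is the identity of $W_3$.
We also fix a basis of $W_2$.
For $z\in W_2$ with coordinates $z_1,\ldots,z_w$, let $\Delta(z)$ be the endomorphism of $W_2$ whose matrix is diagonal, with entries $z_1,\ldots,z_w$.
As $z_i^2=z_i$ in $\F_2$, we have
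\begin{equation}
\label{Delta}
\Delta(z)(z)=z.
\end{equation}
Now, for every $v\in V$, we define
\[
T_v=1+\sigma\alpha_{2,v}+\Delta(q(v))\in\End(W_2).
\]

\begin{pro}
\label{determinant}
If $\det T_v\ne 0$, then $v$ is regular.
\end{pro}

\begin{proof}
By \eqref{x commutes with square} and \eqref{Delta},
\[
T_v(q(v))=q(v)+0+q(v)=0.
\]
Since $T_v$ is invertible, it follows that $q(v)=0$.
But then $T_v=1+\sigma\alpha_{2,v}$, and so
\[
\tau_{2,v}=\pi_2+\alpha_{2,v}=\pi_2T_v
\]
is a composition of surjective maps.
\end{proof}

To count the vectors with $\det T_v\ne 0$, we use the classical bound for the minimum weight of a Reed--Muller code.
Recall that every function from $\F_2^d$ to $\F_2$ is given by a unique multilinear polynomial.

\begin{lem}
\label{Reed-Muller}
Let $f\in\F_2[t_1,\ldots,t_d]$ be a polynomial of degree at most $m$ that does not vanish identically on $\F_2^d$.
Then $f$ is non-zero at no fewer than $2^{d-m}$ points of $\F_2^d$.
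\end{lem}

\begin{proof}
Replacing $t_i^2$ with $t_i$ does not increase the degree, so we may assume that $f$ is multilinear.
Choose a monomial of $f$ of maximum degree $e\le m$.
For each of the $2^{d-e}$ ways of giving values to the variables that do not occur in this monomial, we get a multilinear polynomial in the other $e$ variables in which the monomial still appears.
Each of these polynomials takes a non-zero value.
\end{proof}

The main result of this section now follows.

\begin{thm}
\label{count}
Let $G$ be a finite $2$-group such that $P_3=P_2^2$.
Then
\[
|G:\Phi(G)|\le \omega(G)\,\omega(\Phi(G)).
\]
\end{thm}

\begin{proof}
The map $\alpha_{2,v}$ depends linearly on $v$.
Together with \eqref{q in coordinates}, this shows that the entries of the $w\times w$ matrix of $T_v$ are polynomials of degree at most $2$ in the coordinates of $v$.
Hence $\det T_v$ is a polynomial of degree at most $2w$, and its value at $v=0$ is $1$.
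By Lemma~\ref{Reed-Muller} and Proposition~\ref{determinant}, there are at least $2^{d-2w}$ regular cosets.
Proposition~\ref{lifting} then gives
\[
\omega(G)\ge 2^{d-2w}\cdot 2^w=2^{d-w},
\]
and we conclude by \eqref{omega of Frattini}.
\end{proof}

\section{Bounds for the number of generators}

In this section we apply the previous results to $d$-maximal groups, in order to prove the Main Theorem and to study the case of equality in \eqref{question}.
For the latter purpose we need a lemma on quadratic maps.
Its proof is the argument that Serre \cite{Ser} used for ideals that are closed under the Steenrod operations.
Quadratic maps of this type were studied by Pakianathan and Yal\c{c}\i n \cite{PY}, who call them Bockstein closed.

\begin{lem}
\label{Serre}
Let $V$ and $W$ be finite-dimensional vector spaces over $\F_2$, and let $Q\colon V\to W$ be a map such that
\[
B(u,v)=Q(u+v)+Q(u)+Q(v)
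\]
is bilinear.
Suppose that there is a linear map $v\mapsto\beta_v$ from $V$ to $\End(W)$ such that
\begin{equation}
\label{Bockstein}
\beta_v(Q(u))=B(u,v)+\beta_u(B(u,v)),
\quad
\text{for all $u,v\in V$.}
\end{equation}
Then $Q$ vanishes on a subspace of $V$ of codimension at most $\dim W$.
\end{lem}

\begin{proof}
Note that $Q(0)=B(0,0)=0$, and so $B$ is alternating.
Let $e_1,\ldots,e_d$ be a basis of $V$, and let $k$ be an algebraic closure of $\F_2$.
We identify $V\otimes k$ with $k^d$, and we extend $B$ and $\beta$ by $k$-linearity.
We also extend $Q$ to a map from $k^d$ to $W\otimes k$, by putting
\[
Q(t)=\sum_i t_i^2\,Q(e_i)+\sum_{i<j} t_it_j\,B(e_i,e_j).
\]
Then
\begin{equation}
\label{polarisation}
Q(\lambda t+\mu t')=\lambda^2Q(t)+\mu^2Q(t')+\lambda\mu B(t,t')
\end{equation}
for all $t,t'\in k^d$ and $\lambda,\mu\in k$.
Let $F\colon k^d\to k^d$ be the map that squares every coordinate.

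We claim that
\begin{equation}
\label{cubic identity}
\beta_t(Q(t))=B(t,Ft),
\quad
\text{for all $t\in k^d$.}
\end{equation}
The left-hand side is a cubic form in $t_1,\ldots,t_d$ with coefficients in $W$.
It vanishes on $\F_2^d$, by \eqref{Bockstein} with $u=v$.
Hence its multilinear reduction is zero, and so it contains no monomials $t_i^3$, and no monomials $t_it_jt_\ell$ with three different indices.
For $i\ne j$, the coefficient of $t_i^2t_j$ is
\[
\beta_{e_j}(Q(e_i))+\beta_{e_i}(B(e_i,e_j))=B(e_i,e_j),
\]
again by \eqref{Bockstein}.
This proves \eqref{cubic identity}.

Let $X$ be the set of zeros of $Q$ in $k^d$.
If $t\in X$, then $Ft\in X$, because $Q$ is defined over $\F_2$, and $B(t,Ft)=0$ by \eqref{cubic identity}.
It follows from \eqref{polarisation} that $X$ is invariant under all the maps $t\mapsto \lambda t+\mu Ft$.

Now every additive polynomial $\varphi(T)=\sum_i a_iT^{2^i}$ over $k$ is a composition of polynomials of the form $\lambda T+\mu T^2$.
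Indeed, suppose that $\deg\varphi>2$.
If $a_0=0$, then $\varphi(T)=\psi(T^2)$ for some additive polynomial $\psi$.
Otherwise $\varphi$ has a root $\rho\ne 0$.
By successively removing leading terms, we can write $\varphi(T)=\psi(T^2+\rho T)+cT$ with $\psi$ additive and $c\in k$, and evaluating at $\rho$ gives $c=0$.
In both cases we may apply induction to $\psi$.

By applying additive polynomials to the coordinates of a point $t\in X$, we deduce that $X$ contains the $k$-span of $t,Ft,F^2t,\ldots$
Since $F$ is a semilinear bijection, it maps this subspace onto itself, and so it fixes the vectors of its reduced echelon basis.
Thus the subspace has the form $U\otimes k$ for some $U\le V$.
Consequently $X$ is a finite union of subspaces of this form.
On the other hand, $X$ contains $0$ and is defined by $\dim W$ polynomial equations, so its dimension is at least $d-\dim W$.
Hence $\dim U\ge d-\dim W$ for one of these subspaces $U$.
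\end{proof}

With this lemma we can extend to $p=2$ the description of $d$-maximal groups of odd order, provided that the involutions in the Frattini subgroup are central.
Minh's example \cite{Min} shows that this hypothesis cannot be omitted.

\begin{thm}
\label{class two}
Let $G$ be a $d$-maximal $2$-group such that $\Omega_1(\Phi(G))\le Z(G)$.
Then $\Phi(G)$ is central and elementary abelian.
\end{thm}

\begin{proof}
We have to show that $P_3=1$.
By Proposition~\ref{d-maximal}, the results of Section~\ref{sec:involutions} apply to $G$.
Define $R$ by $R/P_3=\ker\pi_2$.
Since $\pi_2$ is surjective, we have $|P_2:R|=|W_3|$.

Let $c\in R$.
Then $c\in P_2$ and $c^2\in P_4$.
By (i) of Proposition~\ref{lifting}, with $v=0$ and $n=3$, the coset $cP_3$ contains an element of order at most $2$.
This element is central in $G$, and therefore $\alpha_{2,v}(cP_3)=0$ for all $v\in V$.
Thus every $\alpha_{2,v}$ vanishes on $\ker\pi_2$, and we can write
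\[
\alpha_{2,v}=\beta_v\pi_2
\]
for a unique $\beta_v\in\End(W_3)$, which depends linearly on $v$.

Put $Q=\pi_2q$ and $B=\pi_2b$.
Then \eqref{cubic relation} becomes \eqref{Bockstein}, and by Lemma~\ref{Serre} the map $Q$ vanishes on a subspace $U$ of $V$ with $|V:U|\le |W_3|$.
Let $L$ be the subgroup of $G$ with $L/P_2=U$.
The square of every element of $L$ lies in $R$, so that $\Phi(L)\le R$ and
\[
|L:\Phi(L)|\ge |L:P_2|\,|P_2:R|=|U|\,|W_3|\ge |V|.
\]
Since $G$ is $d$-maximal, we get $L=G$.
Hence $P_2=\Phi(L)\le R$, and so $W_3=0$.
This means that $P_3=P_4$, which forces $P_3=1$.
\end{proof}

The Main Theorem consists of the first two parts of our last result.

\begin{thm}
\label{final}
Let $G$ be a finite $2$-group.
Then:
\begin{enumerate}
\item
We have $|G:\Phi(G)|\le \omega(G)\,\omega(G')$.
\end{enumerate}
Suppose in addition that $\Omega_1(G)\le Z(G)$, and put $r=d(Z(G))$.
Then:
\begin{enumerate}
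\setcounter{enumi}{1}
\item
We have $d(G)\le r+d(Z(G)\cap G')\le 2r$.
\item
There is a subgroup $H$ of $G$ with $d(H)\ge d(G)$ and $\Phi(H)\le\Omega_1(G)$.
In particular, $H$ has class at most $2$ and exponent at most $4$.
\item
If $d(G)=2r$, then every subgroup $H$ as in \textup{(iii)} has order $2^{3r}$, and $H'=\Phi(H)=\Omega_1(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)
By Remark~\ref{existence}, there is a $d$-maximal subgroup $H$ of $G$ with $d(H)\ge d(G)$.
By Proposition~\ref{d-maximal}, the group $H$ satisfies the hypothesis of Theorem~\ref{count}, and $\Phi(H)=H'\le G'$.
Hence
\[
|G:\Phi(G)|\le |H:\Phi(H)|\le \omega(H)\,\omega(H')\le \omega(G)\,\omega(G').
\]

(ii)
All solutions of $x^2=1$ lie in $Z(G)$.
Thus $\omega(G)=2^r$ and $\omega(G')=2^{d(Z(G)\cap G')}\le 2^r$, and we apply (i).

(iii)
Let $H$ be the subgroup chosen in the proof of (i).
Its involutions are central, and so $\Phi(H)$ is elementary abelian by Theorem~\ref{class two}.
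Hence $\Phi(H)\le\Omega_1(G)$.

(iv)
By applying (i) to $H$, we obtain
\[
2^{2r}\le |H:\Phi(H)|\le \omega(H)\,\omega(H')\le 2^r\,|H'|\le 2^r\,|\Phi(H)|\le 2^r\,|\Omega_1(G)|=2^{2r}.
\]
So equality holds throughout, which proves the assertion.
\end{proof}

\begin{rmk}
Besides the direct powers of $Q_8$, the bound $d(G)=2r$ is attained by the Sylow $2$-subgroups of $SU_3(2^r)$.
These have order $2^{3r}$, and $\Omega_1(G)=Z(G)=\Phi(G)$ has order $2^r$.
In (iv) one cannot always take $H=G$, as the generalised quaternion groups of order at least $16$ show.
\end{rmk}

\begin{rmk}
Let $X$ be any finite group with exactly $t$ involutions.
A section of $X$ of $2$-power order is a quotient of a $2$-subgroup of $X$.
So, by (i), it can be generated by at most $2\log_2(t+1)$ elements.
\end{rmk}

\end{document}
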